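\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\tM}{\tilde M}
\newcommand{\tP}{\tilde\Pi}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\hcal}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf Bergman Stability over a Tower of Coverings without Strict Positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bergman kernels along a tower of normal coverings of a compact complex manifold. If the deck group virtually embeds in a right-angled Artin group, we show that every holomorphic vector bundle is Bergman stable. For an arbitrary deck group and a K\"ahler base, we prove stability for all klt log pluricanonical bundles, and an exponential estimate in a range whose endpoint cannot be included. We also obtain almost sure convergence of random zero currents with no growth condition on the tower.
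\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a compact connected Hermitian manifold of complex dimension $n$. Let $\tM\to M$ be a connected normal covering, for instance the universal one, with deck group $\Ga$. Fix normal subgroups $\Ga=\Ga_0\supsetneq\Ga_1\supsetneq\cdots$ of finite index $I_j=[\Ga:\Ga_j]$ with trivial intersection. They give a tower $\tM\stackrel{p_j}{\to}M_j=\tM/\Ga_j\stackrel{q_j}{\to}M$, and
$$\tau_j=\inf\{\dist(z,\ga z):\ z\in\tM,\ \ga\in\Ga_j\setminus\{1\}\}$$
tends to infinity. Bundles and metrics on $M$ are pulled back without change of notation. For a Hermitian holomorphic vector bundle $E$, let $\Pi_{j,E}$ be the Bergman kernel on $M_j$ and $\tP_E$ the $L^2$-Bergman kernel on $\tM$. We write $h^q_{(2)}(\tM,E)$ for the $\Ga$-dimension of the space of $E$-valued $L^2$ harmonic $(0,q)$-forms.

\begin{definition}
$E$ is Bergman stable if $\Pi_{j,E}(p_jz,p_jw)\to\tP_E(z,w)$ locally uniformly on $\tM\times\tM$.
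\end{definition}

The subject goes back to Kazhdan \cite{Ka}. The canonical bundle $K_M$ was studied in \cite{R,Don,CF,W,BSW}, and Yoo and Yum \cite{YY} deduced from L\"uck's theorem \cite{L1} that it is stable whenever $M$ is K\"ahler. For a positive line bundle $L$, Yuan and Zhu \cite{YZ} proved that $L^N$ is stable for large $N$, with an error $O(e^{-\sigma\tau_j})$ on compact sets. They used the Poincar\'e series formula of \cite{LZ,MM}, whose recent extension \cite{ILMM} also requires large $N$. Adjoint bundles of positive bundles are treated in \cite{Ye}. Normalized plurigenera were computed by Koll\'ar \cite{Ko} for varieties of general type, and by Di Cerbo and Lombardi \cite{DL} for Albanese towers.

\medskip

Our first theorem assumes nothing about $E$ and does not require $M$ to be K\"ahler. Recall that a right-angled Artin group is given by finitely many generators, subject only to the relations that certain pairs of them commute.

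\begin{theorem}\label{general}
Suppose that a subgroup of finite index in $\Ga$ embeds in a right-angled Artin group. Then every Hermitian holomorphic vector bundle $E$ is Bergman stable, and
$$\lim_{j\to\infty}I_j^{-1}h^q(M_j,E)=h^q_{(2)}(\tM,E)\quad\text{for all }q.$$
If $\Ga$ itself embeds in such a group, then $h^q(M_j,E)\geq I_j\,h^q_{(2)}(\tM,E)$ for all $j$ and $q$.
\end{theorem}

The hypothesis holds for all subgroups of finite products of surface groups (cf.\ \cite{CW}) and finitely generated abelian groups. For example, it holds for the universal covering of any smooth ample complete intersection of dimension at least two in a product of curves and abelian varieties. The proof applies to the kernel of any elliptic operator.

\medskip

Next let $\Ga$ be arbitrary and $M$ K\"ahler. We call $\alpha\in H^{1,1}(M,\mathbb R)$ \emph{klt} if, for a smooth form $\vartheta\in2\pi\alpha$, there is a quasi-plurisubharmonic function $\varphi$ with
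$$\vartheta+\ddb\varphi\geq0,\qquad e^{-\varphi}\in L^1(M).$$
Semipositive classes are klt. So is the class of a klt divisor, by which we mean an effective $\mathbb Q$-divisor $\Delta$ such that $|s_\Delta|^{-2/k}\in L^1(M)$, where $k\Delta$ is integral and $s_\Delta$ is the canonical section of $\mathcal O(k\Delta)$.

\begin{theorem}\label{effective}
Let $M$ be K\"ahler and let $E$ be a line bundle such that $a\,c_1(E)-c_1(K_M)$ is klt for some $a\in[0,1)$. Then $E$ is Bergman stable. If some positive power of $E$ has a nonzero $L^2$ holomorphic section on $\tM$, then there are $C,\sigma>0$, independent of the tower, such that
\begin{equation}\label{est}
|\Pi_{j,E}(p_jz,p_jw)-\tP_E(z,w)|\leq Ce^{-\sigma(\tau_j-\dist(z,w))}
\end{equation}
for all $j$ and all $z,w\in\tM$.
\end{theorem}

At the endpoint $a=1$, stability persists for divisorial singularities, but the estimate is lost.

\begin{theorem}\label{endpoint}
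Let $M$ be K\"ahler and let $E$ be a line bundle with $c_1(E)=c_1(K_M+\Delta)$ in $H^2(M,\mathbb R)$, where $\Delta$ is a klt divisor. Then $E$ is Bergman stable.
\end{theorem}

\begin{cor}\label{cor}
Let $M$ be K\"ahler.
\begin{enumerate}
\item[(i)] If $F$ is a semiample line bundle and $m\geq1$, then $K_M^m\otimes F$ is Bergman stable. In particular, all pluricanonical bundles are stable, and the normalized plurigenera of $M_j$ converge to the $L^2$-plurigenera of $\tM$.
\item[(ii)] Let $L$ be positive, and let $N_*\geq0$ be a real number with $N_*c_1(L)-c_1(K_M)$ nef. Then \eqref{est} holds for $E=L^N$ for every integer $N>N_*$. It also holds for $N=N_*\geq1$ if $L^N\otimes K_M^{-1}$ is big.
\item[(iii)] For every $N\geq1$ and $n\geq2$ there are a projective $n$-fold $M$, a positive $L$ with $L^N=K_M$, and a tower converging to the universal covering, such that the error for $L^N$ on a fixed compact set is at least $c\,\tau_j^{-2n-2}$ for some $c>0$.
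\end{enumerate}
\end{cor}

When $E\otimes K_M^{-1}$ is positive, \eqref{est} also follows from the Bochner--Kodaira spectral gap, as in \cite{Don,MM}. The point of Theorem \ref{effective} is that neither $E$ nor $E\otimes K_M^{-1}$ has to be nef or big. Our exponent $\sigma$ is not explicit, whereas that of \cite{YZ} grows like $\sqrt N$ for large $N$.

By (iii), the exponential estimate is false for general positive line bundles. We have not been able to decide whether stability itself holds for all line bundles and all deck groups simultaneously. This is left open even for positive line bundles.

\medskip

Finally, let $E$ be a line bundle and let $s_j$ be uniformly distributed on the unit sphere of $H^0(M_j,E)$. Put $\underline Z_{s_j}=I_j^{-1}q_{j*}Z_{s_j}$, where $Z_{s_j}$ is the zero current. If $\tP_E$ has no zero on the diagonal, then $\frac12\ddb\log\tP_E(z,z)$, computed in holomorphic frames, descends to a form $\tilde\Omega_E$ on $M$.

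\begin{theorem}\label{variance}
Suppose that the line bundle $E$ is Bergman stable and that $\tP_E$ has no zero on the diagonal. Then for all large $j$ and all smooth $(n-1,n-1)$-forms $\psi$ on $M$,
$$\operatorname{Var}(\underline Z_{s_j},\psi)\leq CI_j^{-1}\|\partial\dbar\psi\|^2_{L^1(M)}.$$
Moreover, $\underline Z_{s_j}\to\pi^{-1}\tilde\Omega_E$ almost surely in the sense of currents.
\end{theorem}

Note that $I_j^{-1}\leq2^{-j}$. The bound in \cite{YZ} is $e^{-c\tau_{\lfloor j/2\rfloor}}+2^{-j/2}$, and almost sure convergence is obtained there when $\sum_je^{-s\tau_j}<\infty$ for some $s>0$.

\medskip

In \S2 we give a criterion for stability and state the results we quote. Theorem \ref{general} is proved in \S3. Theorems \ref{effective} and \ref{endpoint} and their corollary are proved in \S4, and Theorem \ref{variance} in \S5.

\section{Preliminaries and Background}

\subsection{Reproducing Kernels and a Criterion for Stability}

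For a countable group $G$ and a separable Hilbert space $X$, a closed subspace $\mathcal U\subset\ell^2(G,X)$ invariant under right translations has a von Neumann dimension $\dim_G\mathcal U\in[0,\infty]$. This dimension is monotone, and
\begin{equation}\label{add}
\dim_G\mathcal U=\dim_G\ker T+\dim_G\overline{T\mathcal U}
\end{equation}
for every bounded equivariant operator $T$ defined on $\mathcal U$ \cite[Chapter 1]{L2}.

Let $D$ be a differential operator on $M$ with injective principal symbol, acting on sections of a Hermitian bundle $E$. Examples are $\dbar$ on sections, $\dbar+\dbar^*$ on $(0,q)$-forms, and $d+d^*$ on $q$-forms. Let $\hcal_j$ and $\tilde\hcal$ be the spaces of $L^2$ solutions of $Ds=0$ on $M_j$ and $\tM$. Let $\Pi_j$ and $\tP$ denote the orthogonal projections onto them, and also their kernels. In this subsection $\tM$ may be disconnected, and the $\Ga_j$ may be any decreasing normal subgroups of finite index with trivial intersection. Every compact subset of $\tM$ is then embedded by $p_j$ for large $j$. If $\mathcal F$ is a relatively compact fundamental domain for $\Ga$, then
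\begin{equation}\label{trace}
\frac{\dim\hcal_j}{I_j}=\int_{\mathcal F}\operatorname{tr}\Pi_j(p_jz,p_jz)\,dV,\qquad
\dim_\Ga\tilde\hcal=\int_{\mathcal F}\operatorname{tr}\tP(z,z)\,dV.
\end{equation}

For a compactly supported section $u$ on $\tM$, let $p_{j*}u$ be its sum over the fibres of $p_j$. We call $s\in\tilde\hcal$ \emph{approximable} if for every $\ep>0$ there is a compactly supported $u\in L^2$ with
$$\|s-u\|<\ep,\qquad \dist(p_{j*}u,\hcal_j)<\ep\quad\text{for all large }j.$$
The equivalence of (a) and (b) below is essentially due to Kazhdan (cf.\ \cite{CF,YY}).

\begin{lem}\label{crit}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\Pi_j(p_j\cdot,p_j\cdot)\to\tP$ locally uniformly;
\item[(b)] $\liminf_j I_j^{-1}\dim\hcal_j\geq\dim_\Ga\tilde\hcal$;
\item[(c)] every $s\in\tilde\hcal$ is approximable.
\end{enumerate}
If they hold, the convergence in (a) is in $C^\infty_{\rm loc}$, and $I_j^{-1}\dim\hcal_j\to\dim_\Ga\tilde\hcal$.
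\end{lem}

\begin{proof}
By interior elliptic estimates, the kernels and each of their derivatives are bounded uniformly in $j$. Let $\Pi_\infty$ be any subsequential limit in $C^\infty_{\rm loc}$. For $\xi\in E_w$ put
$$k_j=\Pi_j(\cdot,p_jw)\xi,\qquad b_j=\langle k_j(p_jw),\xi\rangle=\|k_j\|^2.$$
Define $k_\infty,b_\infty$ and $\tilde k,\tilde b$ in the same way by evaluating $\Pi_\infty$ and $\tP$. Fatou's lemma gives $k_\infty\in\tilde\hcal$ and $\|k_\infty\|^2\leq b_\infty$. Also $\langle k_\infty,\tilde k\rangle=b_\infty$ by the reproducing property. Hence
$$0\leq\|k_\infty-\tilde k\|^2\leq\tilde b-b_\infty .$$
Both kernels are $\Ga$-invariant. With \eqref{trace}, this proves (a)$\Leftrightarrow$(b) and the last assertion.

If (a) holds and $u$ has compact support, then
$$\dist(p_{j*}u,\hcal_j)^2=\|p_{j*}u\|^2-\langle\Pi_jp_{j*}u,p_{j*}u\rangle\longrightarrow\dist(u,\tilde\hcal)^2,$$
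which gives (c). Conversely, apply (c) to $\tilde k$. For large $j$ we get $s_j\in\hcal_j$ with $\|s_j\|\leq\tilde b^{1/2}+2\ep$, such that $p_j^*s_j$ is within $2\ep$ of $\tilde k$ in $L^2$ of a fixed ball around $w$. Thus
$$\tilde b-C\ep\leq|\langle s_j(p_jw),\xi\rangle|\leq b_j^{1/2}(\tilde b^{1/2}+2\ep).$$
It follows that $b_\infty\geq\tilde b$, and (a) holds.
\end{proof}

\subsection{Quoted Results}

The first result is Cartan's division theorem with bounds \cite[Chapter II, \S D]{GR}, combined with the mean value inequality.

\begin{theorem}\label{cartan}
Let $g_1,\dots,g_r$ generate an ideal $\mathfrak a\subset\mathcal O_{\C^n,x}$ and let $U$ be a neighborhood of $x$. There are a smaller neighborhood $U'$ and $C>0$ such that every $f\in\mathcal O(U)$ with germ in $\mathfrak a$ satisfies $|f|^2\leq C\|f\|^2_{L^2(U)}\sum_i|g_i|^2$ on $U'$.
\end{theorem}

Let $\psi$ be quasi-plurisubharmonic. Apply Theorem \ref{cartan} to the ideals of germs $f$ with $|f|^2e^{-\psi}$ integrable. For each compact subset $W$ of an open set $O$, we obtain $C>0$ such that
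\begin{equation}\label{weighted}
\int_W|s|^2e^{-\psi}dV\leq C\int_O|s|^2dV
\end{equation}
for all holomorphic sections $s$ on $O$ with $|s|^2e^{-\psi}\in L^1_{\rm loc}(O)$. By Fatou's lemma, the square-integrable sections of this kind form a closed subspace of $L^2(O)$.

We use the openness theorem \cite{Be,GZ}: if $\varphi$ is quasi-plurisubharmonic on a compact manifold and $e^{-\varphi}\in L^1$, then $e^{-\varphi}\in L^p$ for some $p>1$.

We also need the following case of Demailly's estimate \cite[Th\'eor\`emes 1.5 and 5.1]{De}. Here $\Theta_E\in2\pi c_1(E)$ is the real curvature form of $E$, and $\Theta_K$ is that of the metric induced by $\omega$ on the canonical bundle.

\begin{theorem}\label{demailly}
Let $X$ be the complement of a proper analytic subset of a compact K\"ahler manifold, and let $E$ be a Hermitian holomorphic line bundle on it. Suppose that $\psi$ is quasi-plurisubharmonic and $\Theta_E-\Theta_K+\ddb\psi\geq\ep\varpi$ on $X$, where $\ep>0$ and $\varpi\geq0$ is smooth on $X$. Let $g$ be a smooth $\dbar$-closed $E$-valued $(0,1)$-form on $X$ with $\sqrt{-1}\,\bar g\wedge g\leq H\varpi$, where $H\geq0$ and $He^{-\psi}\in L^1$. Then $\dbar v=g$ has a solution with
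$$\int_X|v|^2e^{-\psi}dV\leq C_n\ep^{-1}\int_XHe^{-\psi}dV.$$
\end{theorem}

The last result is L\"uck approximation with complex coefficients, due to Jaikin-Zapirain \cite{J1}.

\begin{theorem}\label{jaikin}
For a matrix $A$ over $\C\Ga$, the dimension of its kernel over $\C[\Ga/\Ga_j]$, divided by $I_j$, converges to the $\Ga$-dimension of its kernel over $\ell^2(\Ga)$.
\end{theorem}

\section{Stability for a General Bundle $E$}

An elliptic operator is not a finite matrix over $\C\Ga$, so Theorem \ref{jaikin} does not apply to it. We argue instead with an index on a tree. The use of trees and of a homotopy of representations is inspired by Julg--Valette \cite{JV} and Linnell \cite{Li}. For related inequalities for finite matrices, see \cite{J2}.

A \emph{system} over a countable group $G$ is a finite sum $A=\sum_g g\otimes A_g$, where the $A_g:X\to Y$ are bounded operators between separable Hilbert spaces. For a unitary representation $\rho$ on $\mathcal V$, put $A(\rho)=\sum_g\rho(g)\otimes A_g$. We call $A$ \emph{elliptic} if there are a bounded operator $J:X\to\C^m$ and $C>0$ such that
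\begin{equation}\label{ell}
\|x\|\leq C(\|A(\rho)x\|+\|Jx\|)\quad\text{for all }\rho\text{ and all }x\in\mathcal V\otimes X.
\end{equation}
Here and below, $J$ also denotes $1\otimes J$. Let $\la$ be the left regular representation.

\begin{prop}\label{tree}
Let $G=\langle G',t\mid th=ht\ (h\in H)\rangle$, where $H$ is a subgroup of $G'$. Let $r:G\to G$ be the homomorphism that fixes $G'$ and kills $t$. Then every elliptic system satisfies
$$\dim_G\ker A(\la)\leq\dim_G\ker A(\la\circ r).$$
\end{prop}

\begin{proof}
\textbf{Step 1}: Make the system linear in $t$.

Write each $g$ occurring in $A$ as $a_1\cdots a_l$ with $a_i\in G'\cup\{t^{\pm1}\}$. Introduce new unknowns $y_{g,0},\dots,y_{g,l}\in\mathcal V\otimes X$, and replace $A(\rho)x=0$ by
$$y_{g,l}=x,\qquad y_{g,i-1}=\rho(a_i)y_{g,i},\qquad \sum_gA_gy_{g,0}=0.$$
The norm $\|y_{g,i}-\rho(a_{i+1}\cdots a_l)x\|$ is at most the sum of the errors in these equations. So the new system is elliptic. Projection to $x$ identifies its kernel with the old one. Now multiply the equations containing $t^{-1}$ by $\rho(t)$. After renaming the spaces, we may assume that the system is
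$$B(\rho)x=0,\qquad Px-\rho(t)Qx=0,$$
where $B$ involves only elements of $G'$, and $P,Q:X\to Y$ are bounded operators.

\medskip
\textbf{Step 2}: Restrict to the spaces generated by the solutions.

Let $\mathcal K=\ker A(\la)\subset\ell^2(G,X)$. For $v\subset G$, let $1_v$ denote multiplication by the indicator function of $v$. Define
\begin{align*}
\mathcal X&=\overline{\operatorname{span}}\{1_vx:\ x\in\mathcal K,\ v\in G'\backslash G\},\\
\mathcal Y&=\overline{\operatorname{span}}\{1_ePx:\ x\in\mathcal K,\ e\in H\backslash G\}.
\end{align*}
Both spaces are invariant under right translations, and $\mathcal K\subset\mathcal X$. Since $\la(G')$ commutes with each $1_v$, we have $B(\la)\mathcal X=0$.

On $e=Hg$, left multiplication by $t^{\pm1}$ agrees with right multiplication by $g^{-1}t^{\pm1}g$. Hence $\mathcal Y$ is invariant under $\la(t)^{\pm1}$. For $x\in\mathcal K$ we have $1_eQx=\la(t)^{-1}1_{te}Px\in\mathcal Y$. Each $v$ is a union of cosets $e$, so both $P$ and $Q$ map $\mathcal X$ into $\mathcal Y$.

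Write $\la(t)=e^{\sqrt{-1}S}$, where $S$ is a bounded real Borel function of $\la(t)$. Then $S$ preserves $\mathcal Y$ and commutes with $\la(H)$ and with right translations. Thus $\rho_s|_{G'}=\la|_{G'}$ and $\rho_s(t)=e^{\sqrt{-1}sS}$ define unitary representations of $G$ for $0\leq s\leq1$. We obtain a norm continuous path of equivariant operators
$$A_s=P-\rho_s(t)Q:\mathcal X\to\mathcal Y,$$
with $\ker A_1=\mathcal K$ and $\ker A_0\subset\ker A(\la\circ r)$.

\medskip
\textbf{Step 3}: $A_1$ has dense range.

The Bass--Serre tree of $G$ has vertex set $G'\backslash G$ and edge set $H\backslash G$, with the edge $e=Hg$ joining $G'g$ to $G't^{-1}g$ \cite[\S I.5]{Se}. For every $x\in\mathcal X$,
$$1_eA_1x=1_eP1_{G'g}x-1_e\la(t)Q1_{G't^{-1}g}x.$$
So $1_eA_1x$ depends only on the values of $x$ at the two endpoints of $e$. Fix $x\in\mathcal K$ and $e=Hg$. Removing $e$ cuts the tree into two components. Let $x^+\in\mathcal X$ be the sum of the $1_vx$ over the vertices of the component containing $G'g$. The endpoints of any other edge lie in a single component, so $A_1x^+$ vanishes on that edge. Therefore $A_1x^+=1_ePx$, and these vectors span a dense subspace of $\mathcal Y$.

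\medskip
\textbf{Step 4}: Compare indices.

By \eqref{ell} for $\rho_s$, the operators $T_s=(A_s,J):\mathcal X\to\mathcal Y\oplus\ell^2(G)^m$ are uniformly bounded below. The projections $T_s(T_s^*T_s)^{-1}T_s^*$ onto their ranges are thus norm continuous. It follows that the spaces $\mathcal C_s=(T_s\mathcal X)^\perp$ are all equivariantly isomorphic.

Consider the projection $\mathcal C_s\to\ell^2(G)^m$. Its kernel is $\ker A_s^*$. A vector $u$ is orthogonal to its image exactly when $(0,u)\in T_s\mathcal X$, that is, when $u\in J(\ker A_s)$. Since $J$ is bounded below on $\ker A_s$, formula \eqref{add} gives $\dim_G\ker A_s\leq m$ and
$$\dim_G\mathcal C_s=\dim_G\ker A_s^*+m-\dim_G\ker A_s .$$
By Step 3, $\ker A_1^*=0$. Comparing $s=0$ with $s=1$, we get
$$\dim_G\ker A_0=\dim_G\mathcal K+\dim_G\ker A_0^*\geq\dim_G\mathcal K.\qedhere$$
\end{proof}

\begin{prop}\label{ineq}
If $\Ga$ embeds in a right-angled Artin group $G$, then every operator $D$ as in \S2.1 satisfies $\dim_\Ga\tilde\hcal\leq\dim\ker D|_M$.
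\end{prop}

\begin{proof}
Cover $M$ by finitely many balls $U_i$, each relatively compact in a geodesically convex ball $U_i'$. Over the $U_i'$, the covering $\tM$ is given by a cocycle $g_{ik}\in\Ga\subset G$. Let $X=\bigoplus_iX_i$, where $X_i$ is the Hilbert space of $L^2$ solutions of $Ds=0$ on $U_i'$. Define a system by
$$(A(\rho)x)_{ik}=(x_i-\rho(g_{ik})x_k)|_{U_i'\cap U_k'}\in\mathcal V\otimes L^2(U_i'\cap U_k',E).$$
Since the $U_k$ cover $U_i'$,
$$\|x_i\|_{U_i'}\leq\sum_k\big(\|(A(\rho)x)_{ik}\|+\|x_k\|_{U_k}\big).$$
The restriction map $X\to\bigoplus_kL^2(U_k,E)$ is compact by elliptic regularity. Approximating it in norm by a finite rank operator and absorbing the error, we obtain \eqref{ell}.

The space $\ker A(\la)$ is equivariantly isomorphic to the space of $L^2$ solutions on the associated $G$-covering of $M$. That covering is a disjoint union of copies of $\tM$. So $\dim_G\ker A(\la)=\dim_\Ga\tilde\hcal$ by \eqref{trace}.

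For each generator $t$, the group $G$ has the form required in Proposition \ref{tree}. Here $G'$ is generated by the other generators, and $H$ by those among them that commute with $t$. The system $\sum r(g)\otimes A_g$ is again elliptic, so we may kill the generators one after another. At the end every $g_{ik}$ acts trivially. The kernel is then $\ell^2(G)\otimes\ker D|_M$, whose $G$-dimension is $\dim\ker D|_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $D$ be as in \S2.1. Choose a normal subgroup $\Lambda$ of finite index in $\Ga$ that embeds in a right-angled Artin group. Put $\Lambda_j=\Lambda\cap\Ga_j$ and $M_j'=\tM/\Lambda_j$. Proposition \ref{ineq}, applied to $\tM\to M_j'$, gives
$$\dim\ker D|_{M_j'}\geq\dim_{\Lambda_j}\tilde\hcal=[\Ga:\Lambda_j]\dim_\Ga\tilde\hcal.$$
By Lemma \ref{crit}, every element of $\tilde\hcal$ is approximable along $\{M_j'\}$. Summation over the fibres of $M_j'\to M_j$ has norm at most $[\Ga:\Lambda]^{1/2}$ and preserves solutions. It also carries the push-forward of a compactly supported $u$ to $p_{j*}u$. Hence every element of $\tilde\hcal$ is approximable along $\{M_j\}$, and Lemma \ref{crit} applies again.

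Now take $D=\dbar+\dbar^*$ on $E$-valued $(0,q)$-forms. The last assertion of the theorem is the displayed inequality with $\Lambda=\Ga$.
\end{proof}

\section{Adjoint Line Bundles over a Tower of Coverings}

In this section $M$ is K\"ahler, $E$ is a line bundle, and $\hcal_j$, $\tilde\hcal$ are the spaces of $L^2$ holomorphic sections. For an $L^2$ holomorphic section $s$ on a covering of $M$, let $\Psi_s$ be the function on $M$ obtained by summing $|s|^2$ over the fibres. It is bounded by the mean value inequality.

\subsection{The Exponential Estimate}

We replace the Kodaira Laplacian by a bounded operator of finite propagation with the same kernel. The available curvature is degenerate, so we build a partition of unity whose gradient it controls. Summing over the translates of one $L^2$ section is a device familiar from \cite{Ko}, and the function $V$ below is the usual weight with minimal singularities.

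\begin{proof}[Proof of Theorem \ref{effective}]
If $\tilde\hcal=0$, stability follows from Lemma \ref{crit}(b). It therefore suffices to prove \eqref{est}, given a nonzero $L^2$ holomorphic section $S$ of $E^k$ on $\tM$.

\medskip
\textbf{Step 1}: Choose a weight.

Put $\Psi=\Psi_S$. Over a small ball in $M$, with a frame for $E^k$, the restrictions of $S$ to the sheets form a holomorphic map $f=(f_\ga)$ into $\ell^2(\Ga)$. The set $Z=\{\Psi=0\}$ is a proper analytic subset of $M$; we also write $Z$ for its preimages. The current
$$\varpi=k\Theta_E+\ddb\log\Psi=\ddb\log\|f\|^2$$
is positive, and it is smooth outside $Z$.

Choose $\varphi$ with $a\Theta_E-\Theta_K+\ddb\varphi\geq0$ and $e^{-\varphi}\in L^1$. A small negative power of $\Psi$ is integrable. So the openness theorem and H\"older's inequality give $0<\ep<(1-a)/k$ with $\Psi^{-\ep}e^{-\varphi}\in L^1(M)$.

Let $V$ be the largest quasi-plurisubharmonic function with $V\leq0$ and $\Theta_E+\ddb V\geq0$. It exists because $k^{-1}\log\Psi-C$ is a competitor for large $C$. Set
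$$\psi=\varphi+\ep\log\Psi+(1-a-k\ep)V.$$
Then $\psi$ is bounded above, and
\begin{equation}\label{curv}
\Theta_E-\Theta_K+\ddb\psi\geq\ep\varpi.
\end{equation}
If $0\neq s\in\hcal_j$ or $0\neq s\in\tilde\hcal$, then $\log\Psi_s-C_s$ is also a competitor for some constant $C_s$. Hence $|s|^2\leq e^{C_s+V}$. Since $a+k\ep\geq0$ and $V\leq0$,
\begin{equation}\label{integrable}
|s|^2e^{-\psi}\leq e^{C_s}\Psi^{-\ep}e^{-\varphi}\in L^1_{\rm loc}.
\end{equation}

\textbf{Step 2}: Construct a partition of unity.

On $\tM\setminus Z$ let $\chi=|S|^2/\Psi$ and $\chi_\ga=\chi\circ\ga^{-1}$, so that $\sum_\ga\chi_\ga=1$. We claim that
\begin{equation}\label{chi}
\sqrt{-1}\,\partial\chi\wedge\dbar\chi\leq\varpi,\qquad \chi(z)\leq C\|S\|^2_{L^2(B(z,1))}.
\end{equation}
Locally $\chi=|f_\ga|^2/\|f\|^2$ for some $\ga$. After multiplying $f$ by a holomorphic unit, we may assume that $\|f\|=1$ and $\langle\partial f,f\rangle=0$ at a given point. At that point $\varpi=\sqrt{-1}\sum_\beta\partial f_\beta\wedge\overline{\partial f_\beta}$ and $\partial\chi=\bar f_\ga\partial f_\ga$. This proves the first inequality.

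At each $x\in M$, the ideal generated by the germs $f_\beta$ is generated by finitely many of them. Theorem \ref{cartan} gives $|f_\ga|^2\leq C\|f_\ga\|_{L^2}^2\|f\|^2$ near $x$, uniformly in $\ga$. The second inequality follows by compactness of $M$.

By \eqref{chi}, $\chi$ tends to zero at infinity, and $\sum_\ga\chi_\ga$ converges uniformly on $\mathcal F\setminus Z$. The latter gives $c>0$ with $\max_\ga\chi_\ga\geq2c$ on $\tM\setminus Z$. Take a smooth $\varrho:[0,1]\to[0,1]$ that equals $0$ on $[0,c]$ and $1$ on $[2c,1]$, and put
$$\kappa_\ga=\varrho(\chi_\ga)\Big/\sum_\beta\varrho(\chi_\beta).$$
The denominator is at least $1$ and has at most $1/c$ nonzero terms. Thus $\{\kappa_\ga\}$ is a smooth equivariant partition of unity on $\tM\setminus Z$. For some compact set $W\subset\tM$ it satisfies
\begin{equation}\label{kappa}
\kappa_\ga=0\ \text{ outside }W_\ga:=\ga W,\qquad \sqrt{-1}\,\partial\kappa_\ga\wedge\dbar\kappa_\ga\leq C\varpi .
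\end{equation}
The closed locally finite family $\{W_\ga\}$ covers $\tM\setminus Z$, and hence covers $\tM$.

\medskip
\textbf{Step 3}: Define an operator of finite propagation.

Choose a relatively compact open set $U\supset W$ and put $U_\ga=\ga U$. Let $\mathcal S_\ga\subset L^2(U_\ga,E)$ consist of the holomorphic sections with $|s|^2e^{-\psi}\in L^1_{\rm loc}(U_\ga)$. This subspace is closed by \S2.2. Let $Q_\ga$ be the orthogonal projection of $L^2(\tM,E)$ onto $L^2(U_\ga,E)\ominus\mathcal S_\ga$, and put $\tilde T=\sum_\ga Q_\ga$. Then $0\leq\tilde T\leq\nu$, where $\nu$ is the multiplicity of the cover $\{U_\ga\}$. The operator $\tilde T$ enlarges supports by at most $\delta=\operatorname{diam}U$.

Assume that $\tau_j>3\delta$. Then $p_j$ is injective on the union of $U_\ga$ and all translates meeting it. The objects $U_\ga$, $W_\ga$, $\kappa_\ga$, $Q_\ga$ descend to $M_j$, where they are indexed by $\Ga/\Ga_j$ and have the same overlaps. Put $T_j=\sum_{\ga\in\Ga/\Ga_j}Q_\ga$. Then $0\leq T_j\leq\nu$, and $T_jp_{j*}=p_{j*}\tilde T$ on compactly supported sections. By \eqref{integrable},
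$$\ker T_j=\hcal_j,\qquad\ker\tilde T=\tilde\hcal.$$

\textbf{Step 4}: Prove a uniform spectral gap.

Let $u\in L^2(M_j,E)$. Put $s_\ga=(u-Q_\ga u)|_{U_\ga}\in\mathcal S_\ga$, and $v=\sum_\ga\kappa_\ga s_\ga$ on $M_j\setminus Z$. By convexity,
$$\|u-v\|^2\leq\sum_\ga\|Q_\ga u\|^2=\langle T_ju,u\rangle.$$
On $W_\ga\setminus Z$ we have $\dbar v=\sum_\beta(s_\beta-s_\ga)\dbar\kappa_\beta$. By \eqref{kappa}, the form $g=\dbar v$ satisfies $\sqrt{-1}\,\bar g\wedge g\leq H\varpi$ with
$$H=C\sum_{\beta,\ga}1_{W_\beta\cap W_\ga}|s_\beta-s_\ga|^2.$$
Up to translation there are only finitely many overlaps. So \eqref{weighted} gives, with $C$ independent of $j$,
$$\int_{M_j}He^{-\psi}dV\leq C\sum_{\beta,\ga}\|Q_\beta u-Q_\ga u\|^2_{L^2(U_\beta\cap U_\ga)}\leq C\langle T_ju,u\rangle.$$
Now use \eqref{curv}, Theorem \ref{demailly} and the upper bound on $\psi$. We obtain $v'$ with $\dbar v'=\dbar v$ on $M_j\setminus Z$ and $\|v'\|^2\leq C\langle T_ju,u\rangle$. The section $v-v'$ is square-integrable and holomorphic outside $Z$, so it belongs to $\hcal_j$. Therefore
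$$\dist(u,\hcal_j)^2\leq C\langle T_ju,u\rangle.$$
It follows that the spectrum of $T_j$ lies in $\{0\}\cup[\la_0,\nu]$, for some $\la_0\in(0,\nu)$ independent of $j$ and of the tower.

Equivalently, $\|T_ju\|^2\geq\la_0\langle T_ju,u\rangle$ for all $u$. Apply this to the push-forward of a compactly supported section on $\tM$, with $j$ large. We get the same inequality for $\tilde T$ on a dense subspace. Thus $\tilde T$ has the same gap.

\medskip
\textbf{Step 5}: Conclusion.

Put $R_j=1-T_j/\nu$, $\tilde R=1-\tilde T/\nu$ and $\theta=1-\la_0/\nu$. Then
$$\|R_j^m-\Pi_{j,E}\|\leq\theta^m,\qquad\|\tilde R^m-\tP_E\|\leq\theta^m.$$
Fix $r_0>0$ smaller than the injectivity radius of $M$. Evaluation of holomorphic sections at $z\in\tM$, in a unit frame, is given by the inner product with a section $e_z$ supported in $B(z,r_0)$, where $\|e_z\|\leq C$. In these frames,
$$\tP_E(z,w)=\langle\tP_Ee_w,e_z\rangle,\qquad\Pi_{j,E}(p_jz,p_jw)=\langle\Pi_{j,E}\,p_{j*}e_w,p_{j*}e_z\rangle.$$
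Moreover,
$$\langle R_j^mp_{j*}e_w,p_{j*}e_z\rangle=\sum_{\ga\in\Ga_j}\langle\tilde R^me_w,\ga e_z\rangle.$$
For $\ga\neq1$ we have $\dist(\ga z,w)\geq\tau_j-\dist(z,w)$. Hence only the term $\ga=1$ survives when $m\delta+2r_0<\tau_j-\dist(z,w)$. In that case the left side of \eqref{est} is at most $C\theta^m$. Taking the largest such $m\geq0$ proves \eqref{est}. If there is no such $m$, or if $\tau_j\leq3\delta$, then \eqref{est} follows from the uniform boundedness of the kernels.
\end{proof}

\subsection{The Endpoint}

We combine the topological approach of \cite{BSW,YY} with the cyclic covering construction of Hodge theory \cite{EV,Ko}.

\begin{proof}[Proof of Theorem \ref{endpoint}]
For sufficiently divisible $k$, the bundle $(E\otimes K_M^{-1})^k\otimes\mathcal O(-k\Delta)$ lies in $\operatorname{Pic}^0(M)$. It therefore equals $P^k$ for a unitary flat line bundle $P$. So $E=K_M\otimes F\otimes P$ with $F^k=\mathcal O(k\Delta)$.

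Let $Y$ be an embedded resolution of an irreducible component of the hypersurface $\{\zeta^k=s_\Delta\}$ in the total space of $F$. That space lies in the compact K\"ahler manifold $\mathbb P(\mathcal O\oplus F)$, so $Y$ is compact K\"ahler. We may assume that $\mu:Y\to M$ is an unramified covering, of degree $d$ say, over $M\setminus\operatorname{Supp}\Delta$. The tautological section $\zeta\in H^0(Y,\mu^*F)$ satisfies $\zeta^k=\mu^*s_\Delta$. Put $\tilde Y=Y\times_M\tM$ and $Y_j=Y\times_MM_j$.

Consider $d+d^*$ on $\mu^*P$-valued $n$-forms on $Y$. By the $L^2$ Hodge--de Rham theorem with flat unitary coefficients \cite{Dod,Sh}, its $L^2$ kernel on $\tilde Y$ is isomorphic to the reduced $\ell^2$-cohomology of a finite complex of matrices over $\C\Ga$. The same complex over $\C[\Ga/\Ga_j]$ computes $H^n(Y_j,\mu^*P)$. By Theorem \ref{jaikin} and Lemma \ref{crit}, every $L^2$ harmonic $\mu^*P$-valued $n$-form on $\tilde Y$ is approximable.

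For a $\mu^*P$-valued $n$-form $\eta$ on $\tilde Y$, let $\beta\eta$ be the average of $\zeta\eta^{n,0}$ over the $d$ sheets of $\mu$. This is a section of $E$ defined outside $\Delta$. Define $\beta_j$ on $Y_j$ in the same way. The $L^2$ norm of an $(n,0)$-form does not depend on the metric of the manifold, and $|\zeta|$ is bounded. So $\beta$ and the $\beta_j$ are uniformly bounded on $L^2$. They preserve compact supports and commute with push-forward along the tower.

If $\eta$ is harmonic on the compact K\"ahler manifold $Y_j$, then $\eta^{n,0}$ is holomorphic. Hence $\beta_j\eta$ is square-integrable and holomorphic outside $\Delta$, and it belongs to $\hcal_j$. Consequently, if $s\in\tilde\hcal$ equals $\beta\eta$ for an $L^2$ harmonic form $\eta$, then $s$ is approximable.

Given $s\in\tilde\hcal$, take $\eta=\mu^*s/\zeta$, viewed as a $\mu^*P$-valued $(n,0)$-form. Then
$$\|\eta\|^2\leq C\int_M\Psi_s\,|s_\Delta|^{-2/k}dV<\infty,$$
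because $\Psi_s$ is bounded and $\Delta$ is klt. Thus $\eta$ extends holomorphically to $\tilde Y$. Being a holomorphic form of top degree, it is closed and coclosed. Since $\beta\eta=s$, Lemma \ref{crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) For $m\geq2$, apply Theorem \ref{effective} with $a=1/m$. For $m=1$, choose $k\geq2$ with $F^k$ globally generated. Apply Theorem \ref{endpoint} with $k\Delta$ a smooth, possibly empty, member of $|F^k|$. The convergence of the plurigenera follows from Lemma \ref{crit}.

(ii) High powers of $L$ have nonzero $L^2$ holomorphic sections on $\tM$, by H\"ormander's estimate (cf.\ \cite{YZ}). If $N>N_*$, choose $a$ with $N_*/N<a<1$. Then $aNc_1(L)-c_1(K_M)$ is a K\"ahler class, so Theorem \ref{effective} applies. If $L^N\otimes K_M^{-1}$ is nef and big, Kodaira's lemma writes its class as a K\"ahler class plus the class of a klt divisor. Subtracting a small multiple of $c_1(L)$ leaves a klt class, so the theorem applies again.

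(iii) Let $\mathcal L$ be very ample on an abelian variety $A$ of dimension $n+1$. Let $M\in|\mathcal L^N|$ be smooth and put $L=\mathcal L|_M$. Then $K_M=L^N$, and $\Ga=\pi_1(M)=\mathbb Z^{2n+2}$ by the Lefschetz theorem. Take $\Ga_j=2^j\Ga$, so that $I_j=2^{(2n+2)j}$ and $\tau_j\geq c2^j$. On the corresponding covering $A_j$ of $A$, the sequence
$$0\to\mathcal O_{A_j}\to\mathcal O_{A_j}(M_j)\to K_{M_j}\to0$$
gives $h^0(M_j,K_{M_j})=I_jh^0(A,\mathcal L^N)+n$. By (i) and \eqref{trace},
$$\int_{\mathcal F}\big(|\Pi_{j,L^N}(p_jz,p_jz)|-|\tP_{L^N}(z,z)|\big)dV=\frac n{I_j}\geq c'\tau_j^{-2n-2}.\qedhere$$
\end{proof}

The nonvanishing assumption in Theorem \ref{effective} is also needed for \eqref{est}. For the trivial bundle on a torus and its universal covering, the error is exactly $1/\operatorname{Vol}(M_j)$.

\section{Variance Estimate and Almost Sure Convergence}

As in \cite{YZ}, we start from the covariance formula of Shiffman and Zelditch \cite{SZ}. If $Y_1,Y_2$ are jointly complex Gaussian with mean zero and variance one, and $|\mathbb E\,Y_1\bar Y_2|=P$, then
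$$\operatorname{Cov}(\log|Y_1|,\log|Y_2|)=\frac14\sum_{m\geq1}\frac{P^{2m}}{m^2}\leq\frac{\pi^2}{24}P^2.$$
We then use the reproducing property in place of off-diagonal decay.

\begin{proof}[Proof of Theorem \ref{variance}]
By stability and $\Ga$-invariance, $b_j(z)=|\Pi_{j,E}(z,z)|\geq c>0$ on $M_j$ for large $j$. Replacing $s_j$ by a standard Gaussian section does not change the law of its zero current. Put $X=\log(|s_j|/\sqrt{b_j})$, which has constant expectation. Let $\Omega_j$ be the form on $M$ defined like $\tilde\Omega_E$, using $\Pi_{j,E}$. The Poincar\'e--Lelong formula gives
$$(\underline Z_{s_j}-\pi^{-1}\Omega_j,\psi)=\frac1{\pi I_j}\int_{x\in M}\ \sum_{z\in q_j^{-1}(x)}\big(X(z)-\mathbb EX\big)\,\ddb\psi(x).$$
In particular, $\mathbb E\underline Z_{s_j}=\pi^{-1}\Omega_j$.

For $x\in M$ and $w\in M_j$, apply the mean value inequality on disjoint balls around the points of $q_j^{-1}(x)$. It yields
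$$\sum_{z\in q_j^{-1}(x)}|\Pi_{j,E}(z,w)|^2\leq C\int_{M_j}|\Pi_{j,E}(z,w)|^2dV(z)=Cb_j(w).$$
Hence, for all $x,y\in M$,
$$\sum_{z\in q_j^{-1}(x)}\ \sum_{w\in q_j^{-1}(y)}\operatorname{Cov}(X(z),X(w))\leq\frac{\pi^2}{24}\sum_{z,w}\frac{|\Pi_{j,E}(z,w)|^2}{b_j(z)b_j(w)}\leq CI_j.$$
Integrating over $M\times M$ proves the variance estimate.

Since $\sum_jI_j^{-1}<\infty$, for each $\psi$ we have $(\underline Z_{s_j}-\pi^{-1}\Omega_j,\psi)\to0$ almost surely. By Lemma \ref{crit}, $\Omega_j\to\tilde\Omega_E$ smoothly. Apply this to a countable dense set of test forms containing $\omega^{n-1}$. The positive currents $\underline Z_{s_j}$ then have bounded mass almost surely, and they converge to $\pi^{-1}\tilde\Omega_E$.
\end{proof}

\end{document}
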